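\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Exact states of thermal convection at and beyond the ultimate scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kraichnan's ultimate scaling, $Nu\sim Re\sim Ra^{1/2}$, has been observed in
simulations of convection in a periodic box. Here it is proved for exact
solutions of the full Boussinesq equations in that box, at every Prandtl
number and every sufficiently large $Ra$. Within a symmetry class of tilted
columnar flows no solution runs away, and generic initial data of any size
converge to a steady state with this scaling. The scaling is nevertheless no
upper limit: other steady states have $Nu\sim Ra^\gamma$ for any
$0<\gamma<3/2$.
\end{abstract}

\maketitle

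Buoyancy carries heat through oceans, atmospheres and stars at driving
strengths which no laboratory reaches. Predictions for such flows therefore
rest on scaling laws. These give the heat flux (Nusselt number $Nu$) and the
flow speed (Reynolds number $Re$) in terms of the thermal driving (Rayleigh
number $Ra$) and the ratio of viscosity to thermal diffusivity (Prandtl number
$Pr=\nu/\kappa$). If $\nu$ and $\kappa$ become irrelevant at strong driving,
one obtains the ultimate regime of Kraichnan and Spiegel \cite{kra},
\begin{equation}
Nu\sim Ra^{1/2}Pr^{1/2},\qquad Re\sim Ra^{1/2}Pr^{-1/2}.
\label{ult}
\end{equation}
Between rigid plates $Nu\le C\,Ra^{1/2}$ is a theorem \cite{bound}, but
whether this exponent is reached is still debated \cite{rmp}.

Lohse and Toschi \cite{lt} replaced the plates by periodic boundary conditions
and a mean temperature gradient. For this homogeneous convection they found
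numerically $Nu\sim Ra^{0.51\pm0.06}$ and $Re\sim Ra^{0.55\pm0.02}$, at $Pr=1$
and $Ra\le1.4\cdot10^7$. Later simulations supported the $Pr$ dependence as
well \cite{cal05,gar}, and related experiments show the same exponent
\cite{exp}. However, Calzavarini et al.\ \cite{cal06} showed that the model
has exact solutions which grow without bound, the elevator modes, and that
their saturation at low $Ra$ is sensitive to round-off noise. Steady solutions
of the model have been computed by Newton iteration \cite{mot}.

Analysis has so far not supplied the missing proof \cite{neutral}. The flows
which attain or nearly attain the bound between plates are designed without
the momentum equation \cite{design}. Steady Boussinesq flows between plates,
found numerically or asymptotically, reach the exponent $1/3$ \cite{steady}.
Steady states with diffusion-free or steeper scaling have been obtained
asymptotically for internal heat sources and sinks \cite{miq} and for reduced
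equations of rotating convection \cite{had}. A recent rigorous lower bound,
for noisy two-dimensional convection at infinite $Pr$, has the exponent
$7/192$ \cite{fol}. For homogeneous convection it has thus remained open
\begin{itemize}
\item whether the equations have solutions which saturate at the ultimate
scaling for arbitrarily large $Ra$, and
\item whether this scaling limits the heat flux once the runaway solutions
are set aside.
\end{itemize}
Both questions matter, because the model is a main support for extrapolating
with eq.~(\ref{ult}).

Here we show that the first answer is yes and the second is no. We measure
length in the box size $L$, time in $L^2/\kappa$, and temperature in the
imposed drop $\Delta$ over $L$. With $P=1/Pr$, the equations of
ref.~\cite{lt} on the periodic unit cube are $\nabla\cdot u=0$ and
\begin{align}
P(\partial_tu+u\cdot\nabla u)&=-\nabla p+\nabla^2u+Ra\,\theta e_3,
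\nonumber\\
\partial_t\theta+u\cdot\nabla\theta&=\nabla^2\theta+u_3 .
\label{hrb}
\end{align}
Brackets denote volume averages. $Nu$ and $u'^2=(Pr\,Re)^2$ are the long-time
averages of $\av{u_3\theta}$ and $\av{|u|^2}$.

In a vertically invariant flow the horizontal motion is unforced and decays,
so nothing stops the elevators \cite{cal06}. The idea is to tilt the axis of
invariance. Gravity then drives a flow across the columns, as it does for
longitudinal rolls in an inclined layer \cite{cle}. For positive integers
$n,m,j$ put
\[
K=2\pi\sqrt{n^2+m^2},\qquad (c,s,\alpha)=\frac{2\pi}{K}(n,m,j),
\]
and $r=Ra^{1/2}/K^2$. Let the fields depend only on $X=K(cx_1+sx_3)$ and
$Y=Kx_2$, with periods $2\pi$ and $2\pi/\alpha$. They are then periodic on the
cube. Write
\[
u=K\Big(v+\frac cs\,W e_\parallel\Big),\qquad \theta=\frac{\Theta}{Krs},
\]
where $e_\parallel=(-s,0,c)$ is the axis and $v=(\psi_Y,-\psi_X)$ lies in the
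plane of $e_X=(c,0,s)$ and $e_2$. We call $K^2t$ again $t$ and set
$D_t=\partial_t+v\cdot\nabla$. Since $e_3=se_X+ce_\parallel$,
eqs.~(\ref{hrb}) become exactly
\begin{align}
PD_tv&=-\nabla p+\nabla^2v+r\Theta e_X,\label{ev}\\
PD_tW&=\nabla^2W+r\Theta,\label{ew}\\
D_t\Theta&=\nabla^2\Theta+r(s^2v_X+c^2W).\label{et}
\end{align}
For steady states
\begin{align}
Nu&=\av{(s^2v_X+c^2W)\Theta}/(rs^2),\nonumber\\
u'^2&=K^2\av{s^2|v|^2+c^2W^2}/s^2 .
\label{nure}
\end{align}
The limit $s\to0$ of eqs.~(\ref{ev})--(\ref{et}) is regular, and it retains
the force on $v$. For $m=1$, when the vertical wavelength is the box height,
$s^{-2}=Ra^{1/2}/(4\pi^2r)$. This is the origin of the exponent $1/2$.

Let $\cS(n,m,j)$ be the class of fields with $(v,W,\Theta)\in H^2$ whose
Fourier series contain only the modes
\begin{equation}
\Theta,W:\ \sin lX\cos q\alpha Y,\qquad \psi:\ \sin lX\sin q\alpha Y,
\label{class}
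\end{equation}
with $l\ge1$, $q\ge0$ and $l+q$ even. The equations preserve this class. They
are two-dimensional Boussinesq equations with a second scalar, so solutions
are unique, global, and smooth for $t>0$ \cite{tem}. Our results are the
following.

\medskip\noindent
{\bf Theorem 1.} {\it For every $Pr>0$ there is a $\delta_0>0$ with the
following property. Fix $0<\delta<\delta_0$ and let $n$ be the integer part of
$Ra^{1/4}/(2\pi\sqrt{2+\delta})$. For all sufficiently large $Ra$ the class
$\cS(n,1,n)$ contains exactly three steady states: the state of rest and a
pair related by a translation. Every solution in the class converges to one of
them. The initial data attracted by the pair are open and dense in the class.
For the pair, as $Ra\to\infty$,
\begin{equation}
\frac{Nu}{Ra^{1/2}}\to C_1,\quad \frac{(Pr\,Re)^2}{Ra}\to C_2,\quad
\av{\theta^2}\to C_3,
\label{th1}
\end{equation}
where the three limits are positive and each equals}
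\begin{equation}
\frac{3\delta}{4\pi^2(1+Pr^{-1}+Pr^{-2})}+O(\delta^2).
\label{pref}
\end{equation}

\noindent
{\bf Theorem 2.} {\it Fix $Pr>0$ and $A>0$. In each of the following cases,
eqs.~(\ref{hrb}) have a smooth steady solution for every sufficiently large
$Ra$, with the stated limits as $Ra\to\infty$.

(a) For any $B>0$ with $B^2Pr^{1/2}>A$: $\ Nu/(Ra\,Pr)^{1/2}\to A$ and
$Re/(Ra/Pr)^{1/2}\to B$.

(b) For any $0<\gamma<3/2$: $\ Nu/Ra^\gamma\to A$.}
\medskip

In our units the exact dissipation relations \cite{lt} are
$\epsilon_u=Pr\,Ra\,Nu$ and $\epsilon_\theta=Nu$. For the flows of Theorem~1,
both $\epsilon_u/u'^3$ and $\epsilon_\theta/u'$ therefore have finite positive
limits. These are the two bulk estimates which are assumed in
refs.~\cite{lt,gl}. Theorem~2(a) with $A<B^2$ realizes both laws (\ref{ult})
with the same prefactors for all $Pr\ge1$.

We first prove Theorem~1, in five steps. Here $\alpha=c$, and $r\to2+\delta$,
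$s\to0$ as $Ra\to\infty$. We may thus take $\mu=|r-2|+s$ as small as we like.
The main task is to exclude runaway from large data. We write $\|\cdot\|$ for
the rms norm and $C$ for constants which depend only on $Pr$.

(i) We need two balances. The gravest mode in the class is
$\phi=\sin X\cos\alpha Y$. On all others $-\nabla^2\ge4$. Split
$\Theta=a\phi+\Theta'$ and $W=a_1\phi+W'$ orthogonally, and define
\begin{align*}
N^2&=\|\Theta\|^2+P(c^2\|W\|^2+s^2\|v\|^2),\\
D^2&=\|\Theta'\|^2+\|W'\|^2+(a-a_1)^2+s^2\|v\|^2 .
\end{align*}
Then
\begin{equation}
|a|+D\le CN,\qquad N^2\le C(a^2+ND).
\label{nd}
\end{equation}
The energy identity is
\begin{align*}
N\dot N={}&-\|\nabla\Theta\|^2-c^2\|\nabla W\|^2-s^2\|\nabla v\|^2\\
&+2rc^2\av{\Theta W}+2rs^2\av{\Theta v_X}.
\end{align*}
Its last term is $O(sN^2)$. The mode $\phi$ contributes
$-(a-a_1)^2/2+O(\mu N^2)$ to the scalar terms. On the other modes, production
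is at most $r/4$ times dissipation. Hence
\begin{equation}
N\dot N\le C\mu N^2-D^2/C .
\label{en}
\end{equation}

The second balance uses the potential energy in the cross section. A similar
quantity serves in ref.~\cite{hky} to show that buoyancy suppresses
chemotactic blow-up. To remove boundary fluxes we weight warm and cold fluid
differently. With $\Theta_\pm=\max(\pm\Theta,0)$ and averages over the strip
$0<X<\pi$, let
\[
H=\tfrac P2\|v\|^2+r\av{(\pi-X)\Theta_++X\Theta_-}\ge0 .
\]
Approximate $\Theta_\pm$ by smooth convex functions $G(\Theta)$ with
$G(0)=G'(0)=0$ and $|G'|\le1$. As in Kato's inequality, eq.~(\ref{et}) gives
$D_tG\le\nabla^2G+r|s^2v_X+c^2W|$. Multiply by $\pi-X$ or $X$ and integrate.
The diffusion term vanishes, because the weights are linear and $G$ and
$\nabla G$ vanish at $X=0,\pi$. In the limit the advection terms add up to
$-r\av{v_X\Theta}$, which cancels the work of buoyancy in eq.~(\ref{ev}). We
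obtain, in time-integrated form,
\begin{equation}
\dot H\le-\|\nabla v\|^2+CN,\qquad \dot H\le-H/C+CN .
\label{pot}
\end{equation}
The second inequality follows from the first since
$H\le C(\|\nabla v\|^2+N)$. The essential gain is that $\|\nabla v\|^2$ is
controlled by $N$ rather than $N^2$.

(ii) Every cross flow in the class deforms $\phi$. Indeed, if
$\psi\in H^2$ and $v\cdot\nabla\phi=0$, then $\psi$ is constant on the closed
level curves of $\phi$. Each of these crosses $Y=0$ or $Y=\pi/\alpha$, where
$\psi=0$. So $v=0$.

For each scalar mode $\chi\ne\phi$ in (\ref{class}) put
$I_\chi=\av{\phi\,v\cdot\nabla\chi}$. For every $\varepsilon>0$ there are
finitely many such modes and a constant $C_\varepsilon$ with
\begin{equation}
\|v\|^2\le\varepsilon\|\nabla v\|^2+C_\varepsilon\sum\nolimits_\chi I_\chi^2 .
\label{ehr}
\end{equation}
Otherwise there would be a sequence with $\|v\|=1$, bounded in $H^1$, along
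which every $I_\chi\to0$. A subsequence converges in $L^2$. For its limit,
$v\cdot\nabla\phi$ is orthogonal to all $\chi\ne\phi$, and by
incompressibility also to $\phi$. Then $v=0$, a contradiction. Using
$\alpha Y$ as coordinate shows that (\ref{ehr}) is uniform for
$1/2\le\alpha\le1$.

(iii) We claim that for any $M,\eta>0$ there is a $\beta>0$ such that, for all
small enough $\mu$,
\begin{equation}
\begin{gathered}
N(0)\ge\eta\ \text{ and }\ H(0)\le MN(0)\\
\text{imply}\quad N(1)\le(1-\beta)N(0).
\end{gathered}
\label{claim}
\end{equation}
In this step constants may also depend on $M$ and $\eta$. Put $N_0=N(0)$ and
$\omega=(\beta+\mu)^{1/2}$, and suppose that the conclusion fails with
$\omega$ small. By (\ref{en}) and (\ref{pot}), on $0\le t\le1$ we have
$N_0/2\le N\le2N_0$ and
\[
\int_0^1\! D\,dt\le C\omega N_0,\quad
\|v\|^2+\int_0^1\!\|\nabla v\|^2dt\le CN_0 .
\]
Fix $\chi\ne\phi$ and let $S=\av{\Theta\chi}$. Then $|S|\le D$ and
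$|I_\chi|\le C_\chi N_0^{1/2}$. Test eq.~(\ref{et}) with $\chi$ and $\phi$,
and eq.~(\ref{ev}) with the solenoidal part of $\phi\nabla\chi$. Moving all
derivatives onto the test functions gives
\begin{gather*}
\dot S=aI_\chi+O(DN_0^{1/2}),\qquad \dot I_\chi=O(N_0),\\
\dot a=O(D\|v\|+N_0)=O(N_0^{3/2}).
\end{gather*}
Therefore
\[
\frac{d}{dt}(aSI_\chi)=a^2I_\chi^2+O(N_0^2D),\quad aSI_\chi=O(N_0^2D).
\]
Multiply by $\zeta=\sin^2\pi t$ and integrate by parts to get
$\int\zeta a^2I_\chi^2\le C_\chi\omega N_0^3$. By (\ref{nd}),
$N_0^2I_\chi^2\le Ca^2I_\chi^2+C_\chi N_0^2D$, so
$\int\zeta I_\chi^2\le C_\chi\omega N_0$. Now (\ref{ehr}) shows that the cross
flow is weak:
\begin{equation}
E:=\frac1{N_0}\int_0^1\zeta\|v\|^2dt\le C\varepsilon+C_\varepsilon\omega .
\label{weak}
\end{equation}

But a weak flow cannot resist the torque of buoyancy. Let $b$ be the
coefficient of $\sin X\sin\alpha Y$ in $\psi$. Equation (\ref{ev}) gives
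$\dot b=\Gamma a+O(\|v\|+\|v\|^2)$ with
$\Gamma=r\alpha/[P(1+\alpha^2)]$. Hence
\[
\frac{d}{dt}(ab)=\Gamma a^2+O\big(N_0(\|v\|+\|v\|^2+D)\big).
\]
Integrate against $\zeta$, using $|\dot\zeta|\le2\pi\zeta^{1/2}$,
$|ab|\le CN_0\|v\|$ and $N_0\ge\eta$. With (\ref{nd}) we find
\[
1\le \frac{C}{N_0^2}\int_0^1\zeta(a^2+N_0D)\,dt\le C(E^{1/2}+E+\omega).
\]
This contradicts (\ref{weak}) if first $\varepsilon$ and then $\omega$ is
chosen small. The claim is proved.

(iv) Every solution becomes small. By (\ref{en}) and (\ref{pot}),
$N(t+1)\le e^{C\mu}N(t)$ and
\[
H(t+1)\le(1-2d)H(t)+C_0N(t),
\]
with $0<d<1/2$ and $C_0$ depending only on $Pr$. Put $M=C_0/d$. Given $\eta$,
take $\beta$ from (\ref{claim}) and set $F=N+\sigma H$ with
$\sigma=\min(1,\beta/2C_0)$. At time $t$ there are three cases.

If $H>MN$, then $H(t+1)\le(1-d)H(t)$. For small $\mu$, $F$ then drops by at
least $\sigma dH/2$, which is at least a fixed fraction of $F$. If $H\le MN$
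and $N\ge\eta$, then $F(t+1)\le(1-\beta/2)N+(1-2d)\sigma H$, again a drop by a
fixed fraction. In the remaining case $F(t+1)\le C\eta$.

Thus $\limsup N\le C\eta$, and by (\ref{pot}) also $\limsup H\le C\eta$, with
$C$ independent of $\eta$. So $(v,W,\Theta)$ becomes small in $L^2$, and by
two-dimensional parabolic smoothing \cite{tem} in $H^2$. Consequently, given
any neighborhood of zero in $H^2$, for small enough $\mu$ every solution
eventually stays in it.

(v) It remains to describe the dynamics near zero. At $(r,s)=(2,0)$ the
linearized system has a simple eigenvalue zero, with eigenvector
\[
\Theta=W=a\sin X\cos Y,\qquad \psi=\tfrac a2\sin X\sin Y .
\]
The rest of the spectrum is negative and bounded away from zero. In the
coordinates $(X,\alpha Y)$ the equations depend smoothly on $(r,s)$. The
center manifold theorem \cite{cm} therefore gives a neighborhood of zero, the
same for all $(r,s)$ near $(2,0)$, and in it a locally invariant curve with
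coordinate $a$. The curve inherits the symmetries and has any prescribed
finite smoothness in $(a,r,s)$. Every solution which stays in the neighborhood
approaches a solution on the curve exponentially. By the symmetry
$Y\to Y+\pi/\alpha$, the motion on the curve has the form
$(1+P)\dot a=a\,\Phi(a^2,r,s)$.

To find $\Phi$, note that on the eigenvector $v\cdot\nabla\nabla^2\psi=0$ and
$v\cdot\nabla\Theta=v\cdot\nabla W=\frac14a^2\sin2X$. The second-order
corrections $\Theta_2\sin2X$ and $W_2\sin2X$ thus obey
$2W_2-4\Theta_2=a^2/4$ and $2\Theta_2-4W_2=Pa^2/4$, so
\[
\Theta_2=-\frac{2+P}{24}a^2,\qquad W_2=-\frac{1+2P}{24}a^2 .
\]
The adjoint null vector takes the $\phi$ component of the sum of
eqs.~(\ref{ew}) and (\ref{et}). Advection of the corrections adds
$a(\Theta_2+PW_2)/2$ to the right side of that sum. Hence
\[
\Phi=2(r-2)-\frac{1+P+P^2}{24}\,a^2+O(\mu^2+a^4).
\]
Shrink the neighborhood so that $\partial\Phi/\partial(a^2)<0$ in it, and then
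choose $\delta_0$ so small that step (iv) applies. For large $Ra$ there are
exactly three equilibria, and every solution converges to one of them. The
state of rest is hyperbolic with one unstable direction. The other two are
asymptotically stable, and as $Ra\to\infty$ they converge to states with
$a^2=48\delta/(1+P+P^2)+O(\delta^2)$. Since $Ks=2\pi$, eq.~(\ref{nure}) shows
that the limits in (\ref{th1}) are $\av{W\Theta}$, $\av{W^2}$ and
$\av{\Theta^2}$, each divided by $4\pi^2r^2$. Each average is $a^2/4+O(a^4)$,
which gives (\ref{pref}).

The basin of the stable pair is open. If it were not dense, a ball of initial
data would converge to rest. By Baire's theorem, the solution map at some
finite time would send a smaller ball into the local stable manifold of rest,
a $C^1$ hypersurface. Its derivative at a smooth datum in that ball would have
its range in a closed hyperplane. But this range is dense, by backward
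uniqueness for the adjoint linearized equations \cite{back}. This proves
Theorem~1.

\medskip
We turn to Theorem~2. At $r=r_0:=4/c$, the tilted elevator
$\Theta=cW\propto\sin2X$, $v=0$ is steady at any amplitude. For $r>r_0$ it
grows. In a class with large $\alpha$, only narrow rolls can arrest it, and
these need a large temperature gradient to exist. Narrow rolls which hold a
mean profile near marginal stability are familiar from formal asymptotics
\cite{hall}.

We show the following, in three steps. For every $c_0>0$ there is a
$\delta_1>0$ such that, for $c\ge c_0$, large $\alpha$, and
\begin{equation}
0<r-r_0\le\delta_1\alpha^{-2},
\label{win}
\end{equation}
the class (\ref{class}) contains a steady state with $v=O(\alpha)$ and
\begin{equation}
\Theta/c,\ W=\tfrac18\alpha^4\,[\sin2X+o(1)],
\label{amp}
\end{equation}
uniformly as $\alpha\to\infty$. Constants now depend only on $Pr$ and $c_0$.

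(i) We first reduce the problem to one equation for the roll profile. Put
$(x,y)=\alpha(X,Y)$ and
\[
\Theta=\alpha^4T(X)+\alpha^3\vartheta,\qquad W=\alpha^4V(X)+\alpha^3w,
\]
where $\vartheta$ and $w$ have zero mean in $y$. Let a bar denote that mean,
a prime $d/dX$, and $\nabla$ the gradient in $(x,y)$. With
$J=\psi_y\partial_x-\psi_x\partial_y$, the steady equations are
\begin{align}
\nabla^4\psi+r\vartheta_y&=PJ\nabla^2\psi,\label{f1}\\
\nabla^2w+\frac{r\vartheta}{\alpha^2}
 &=P(\psi_yV'+Jw-\overline{Jw}),\label{f2}\\
\nabla^2\vartheta+\frac{rc^2w}{\alpha^2}+\frac{rs^2\psi_y}{\alpha^4}
 &=\psi_yT'+J\vartheta-\overline{J\vartheta},\label{f3}\\
V''+rT&=P\,(\overline{\psi_yw})',\label{m1}\\
T''+rc^2V&=(\overline{\psi_y\vartheta})'.\label{m2}
\end{align}
Take $T,V\in C^1$ as functions of $X$, and read (\ref{m1}) and (\ref{m2}) in
once-integrated form. Take $\psi\in H^3$ and $\vartheta,w\in H^2$, with
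unnormalized integrals over $(0,2\pi\alpha)\times(0,2\pi)$. Read (\ref{f1}) in
$H^{-1}$ and (\ref{f2}), (\ref{f3}) in $L^2$. The embedding
$H^2\subset L^\infty$ is uniform in $\alpha\ge1$, so all terms are multilinear
maps with uniform bounds.

Write $\psi=f(x)\sin y+\psi^\sharp$, where $\psi^\sharp$ contains the
harmonics $q\ge2$. We prescribe $f$, and we prescribe the $\sin2X$ coefficient
of $T$ as $T_2=h/(2r_0)$ with $1/2\le h\le2$. We omit the $\sin y$ component
of (\ref{f1}) and solve for $\psi^\sharp,\vartheta,w,T,V$ and $r$. At $f=0$
the elevator $T=cV=T_2\sin2X$, $r=r_0$ is a solution. It has $r_0T'=-hg$ with
$g=-\cos2X$. The linearization there splits into two blocks.

The block for $(T,V,r)$ is independent of $\alpha$ and is Fredholm of index
zero. It is injective: on $\sin lX$ with $l=4,6,\dots$ its determinant is
$l^4-16$, and on $\sin2X$, where the unknowns are $V_2$ and $r$, it is
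$-2r_0c^2T_2$.

In the other block, drop the terms of order $\alpha^{-2}$ and smaller, and
eliminate $\vartheta$ and $w$. What remains is the operator
$1-h\nabla^{-6}\partial_y^2\,g$ acting on $\psi^\sharp$. Its second term has
$L^2$ norm at most $h\max_{q\ge2}q^{-4}\le1/8$. By elliptic regularity the
block has a uniformly bounded inverse, and for large $\alpha$ the dropped
terms do not affect this.

The implicit function theorem now gives the unknowns as functions of $(f,h)$,
for $f$ in a ball of $H^3$ whose radius is independent of $\alpha$. Their
derivatives of each fixed order are uniformly bounded. Put
$\Lambda=1-\partial_x^2$, and from now on let $\|f\|^2=\int f\Lambda^3f\,dx$.
The harmonics $q\ge2$ are $O(\|f\|^2)$. By the symmetry $y\to y+\pi$, the
$\cos y$ coefficients $\vartheta_1,w_1$ are odd in $f$. Equations (\ref{f2})
and (\ref{f3}) therefore give
\begin{equation}
\vartheta_1=\frac h{r_0}\Lambda^{-1}(gf),\qquad
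w_1=\frac{Ph}4\Lambda^{-1}(gf),
\label{slave}
\end{equation}
up to errors $O(\tau\|f\|)$, where $\tau=\alpha^{-2}+\|f\|^2$. The omitted
equation, also odd in $f$, becomes
\begin{equation}
f=h\cM f+R(f,h),\qquad \cM=\Lambda^{-3}g,
\label{red}
\end{equation}
with $\|R\|+\|\partial_hR\|\le C\tau\|f\|$ and $\|\partial_fR\|\le C\tau$.

(ii) To solve (\ref{red}) we need a spectral gap. The operator $\cM$ is
compact and self-adjoint for the norm $\|f\|$. Let $\lambda_1\ge\lambda_2$ be
its largest eigenvalues. By (\ref{class}), $f$ is even in
$\xi=x-\pi\alpha/2$ and vanishes at $\xi=\pm\pi\alpha/2$, and Rayleigh
quotients may be computed on this interval. The form of $1-\cM$ is
\[
Q=\int\big[3f_x^2+3f_{xx}^2+f_{xxx}^2+2\sin^2(\xi/\alpha)f^2\big]dx>0 .
\]
The trial function $\exp[-\xi^2/(\sqrt6\,\alpha)]$, cut off near the ends,
gives $1-\lambda_1\le(\sqrt6+o(1))/\alpha$.

On the other hand, $Q$ dominates the form of the harmonic oscillator
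$-3\partial_\xi^2+8\xi^2/(\pi\alpha)^2$, applied to $f$ extended by zero. The
second even level of this oscillator is $5\sqrt{24}/(\pi\alpha)>7.7/\alpha$.
So $Q\ge(7.7/\alpha)\int f^2$ on a subspace of codimension one. Since
$\|f\|^2\le\int f^2+Q$, the min-max principle gives, for large $\alpha$,
\[
1-3/\alpha\le\lambda_1<1,\qquad \lambda_2\le1-7/\alpha .
\]

Let $f_1$ be the unit eigenvector for $\lambda_1$ and $\Pi$ the projection on
its orthogonal complement. With $f=\rho(f_1+z)$ and $z=\Pi z$,
eq.~(\ref{red}) reads
\[
h=\frac{1-(f_1,R)/\rho}{\lambda_1},\qquad z=(1-h\cM)^{-1}\Pi R/\rho .
\]
On the set $\|z\|\le1$, $|h\lambda_1-1|\le1/\alpha$, the inverse has norm at
most $\alpha/2$, and its $h$ derivative is $O(\alpha^2)$. The right sides thus
have Lipschitz constant $C\alpha(\alpha^{-2}+\rho^2)$ in the norm
$\|z\|+\alpha|h|$. They map the set into itself when this quantity is small.
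So there is a small $\rho_1$, independent of $\alpha$, such that a fixed point
exists for $0<\rho\le\rho_1\alpha^{-1/2}$. It is continuous in $\rho$, and
$r\to r_0$ as $\rho\to0$. The resulting steady states are smooth by elliptic
regularity. They satisfy (\ref{amp}), because $h\to1$ and $\|f\|\to0$ as
$\alpha\to\infty$.

(iii) Finally we determine how far $r$ moves along this branch. Taking the
$\sin2X$ components of (\ref{m1}) and (\ref{m2}) and eliminating $V_2$ gives
\[
(r^2c^2/4-4)\,T_2=4\av{g\psi_y\vartheta}+rc^2P\av{g\psi_yw}.
\]
By (\ref{slave}), the right side is a positive factor of order $1/\alpha$
times $\int gf\,\Lambda^{-1}(gf)\,dx+O(\tau\rho^2)$. Since $\Lambda\ge1$,
\[
\int gf\,\Lambda^{-1}(gf)\,dx\ge\|\cM f\|^2\ge\lambda_1^2\rho^2 .
\]
Hence $r-r_0\ge\rho^2/(C\alpha)$. At the end of the branch this is
$\rho_1^2/(C\alpha^2)$. By continuity every $r$ in a window (\ref{win}) is
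attained, as was to be shown.

Inserting (\ref{amp}) in (\ref{nure}), we find, up to factors $1+o(1)$,
\begin{equation}
Nu=\frac{c^4\alpha^8}{512\,s^2},\qquad (Pr\,Re)^2=\frac{Ra^{1/2}Nu}{c}.
\label{law}
\end{equation}
It remains to choose the integers, for which we use
$r/r_0=n\,Ra^{1/2}/[16\pi^2(n^2+m^2)^{3/2}]$. We need two choices.
\begin{itemize}
\item Given $0<c_*<1$, let $n$ be the integer part of
$c_*^{3/2}Ra^{1/4}/4\pi$, and let $m$ be the largest integer with $r>r_0$.
Then $c\to c_*$.
\item Let $m=1$, and let $n$ be the largest integer with $r>r_0$. Then $c\to1$
and $s^2Ra^{1/2}\to16\pi^2$.
\end{itemize}
In both cases $0<r-r_0=O(Ra^{-1/4})$, so (\ref{win}) holds whenever
$\alpha^8=o(Ra)$. Through $j$ we can adjust $\alpha$ in steps of size
$O(Ra^{-1/4})$. By (\ref{law}), the first choice gives $Nu/Ra^\gamma\to A$ for
any $0<\gamma<1$, and the second for any $1/2<\gamma<3/2$. This is part (b).
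The first choice with $\gamma=1/2$, prefactor $A\,Pr^{1/2}$ and
$c_*=A/(B^2Pr^{1/2})$ gives part (a). This proves Theorem~2.

\medskip
The scope of these results should be kept in mind. The steady states are
laminar columns of width at most of order $L\,Ra^{-1/4}$, and they dissipate
without a cascade. Theorem~1 asserts attraction only within a symmetry class
whose cell width is chosen according to $Ra$. Its $\delta_0$ is not explicit,
and its $Pr$ dependence differs from (\ref{ult}). In Theorem~2 the tilt and
the roll width are selected to produce the stated laws, and no stability is
claimed. The exponent $3/2$ is the limit of our construction and need not be
optimal.

In conclusion, the scaling which Lohse and Toschi measured over about one
decade of $Ra$ holds for exact solutions of their equations as $Ra\to\infty$.
In a class of tilted flows the dynamics selects it from generic initial data,
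and the elevators saturate without noise or added damping. But removing the
boundary layers does not by itself enforce the exponent $1/2$: in the periodic
box no bound $Nu\le C\,Ra^\gamma$ with $\gamma<3/2$ holds, even for steady
flows. A derivation of the ultimate regime for the turbulent state must
therefore use more than the equations and statistical stationarity.

\begin{thebibliography}{99}
\bibitem{neutral} At a countable set of Rayleigh numbers some plane wave is
exactly neutral. It is then a steady solution of arbitrary amplitude, which
selects no scaling. The theorems here hold for all large $Ra$.
\end{thebibliography}

\end{document}
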